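\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\Bp}{\mathbb{B}^+_{\mathrm{dR}}}
\newcommand{\Bd}{\mathbb{B}_{\mathrm{dR}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{The $\mathbb{B}^+_{\mathrm{dR}}$ and Witt vector affine Grassmannians are presheaf quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

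\begin{document}

\begin{abstract}
For a totally isotropic reductive group $G$ over a $p$-adic field, we show that every affinoid perfectoid point of the $\Bp$-affine Grassmannian lifts to $G(\Bd)$ without passing to a cover. We prove the same for the Witt vector affine Grassmannian of any reductive group over $\mathbb{Z}_p$. This answers questions of \v{C}esnavi\v{c}ius--Youcis and of \v{C}esnavi\v{c}ius.
\end{abstract}

\maketitle

\section{Introduction}

The affine Grassmannian of a reductive group $G$ over a field is usually defined by sheafifying $R\mapsto G(R((u)))/G(R[[u]])$. \v{C}esnavi\v{c}ius \cite{Ces} showed that the sheafification has no effect when $G$ is \emph{totally isotropic}, that is, when every simple factor of its adjoint group is isotropic. This holds, for example, if $G$ is quasi-split. His proof extends a torsor from the formal disc to $\mathbb{P}^1_R$.

In mixed characteristic there are two analogous constructions, and neither comes with a projective line. Let $L/\mathbb{Q}_p$ be a finite extension with ring of integers $O$, uniformizer $\pi$ and residue field $k$. The $\Bp$-affine Grassmannian $\Gr_G$ of \cite{SW,FS} is the \'etale sheafification of $A\mapsto G(\Bd(A))/G(\Bp(A))$ on perfectoid Tate rings. The Witt vector affine Grassmannian $\Gr^W_G$ of \cite{Zhu,BS} is defined in the same way on perfect $k$-algebras $R$, using $W_O(R)\subseteq W_O(R)[1/\pi]$.

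\v{C}esnavi\v{c}ius and Youcis proved that the analytic topology suffices for $\Gr_G$ \cite[Theorem 3.1]{CY}, and Howe extended this to non-reductive groups over $L$ \cite[Proposition 2.2.2]{Howe}. In \cite[\S1]{CY} it is asked whether, for totally isotropic $G$, any sheafification is needed. For $\Gr^W_G$, even the sufficiency of the Zariski topology is left open in \cite{Ces}, in the remark following Theorem 2.5. We show that \emph{both Grassmannians are already the presheaf quotients}.

\begin{theorem}\label{thm.dR}
Let $A$ be a perfectoid Tate ring, and suppose that either
\begin{enumerate}
\item[(a)] $A$ is an $L$-algebra and $G$ is a totally isotropic reductive group over $L$, or
\item[(b)] $A$ is a $k$-algebra and $G$ is a reductive group over $O$.
\end{enumerate}
Then every $G$-torsor over $\Bp(A)$ that has a $\Bd(A)$-point is trivial. Equivalently,
\[ \Gr_G(A)=G(\Bd(A))/G(\Bp(A)). \]
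\end{theorem}

\begin{theorem}\label{thm.Witt}
Let $G$ be a reductive group over $O$ and let $R$ be a perfect $k$-algebra. Then every $G$-torsor over $W_O(R)$ that has a $W_O(R)[1/\pi]$-point is trivial. Equivalently,
\[ \Gr^W_G(R)=G(W_O(R)[1/\pi])/G(W_O(R)). \]
\end{theorem}

The equivalences come from the description of these Grassmannians as moduli of generically trivialized torsors (\cite[Proposition 2.1]{CY}, \cite[\S1.1]{Zhu}). Reductive groups over $O$ are quasi-split because $k$ is finite, so no isotropy hypothesis appears for them.

\begin{remark}
Part (a) answers the question of \cite{CY} for all totally isotropic groups over $L$. For groups over $O$, the functor in \cite{CY} is also defined on perfectoid rings in which $p$ is neither zero nor invertible. We do not treat such rings, since Proposition \ref{prop.lift} needs a base field. We also make no claim for anisotropic or parahoric groups.
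\end{remark}

\begin{remark}
Part (a) extends to connected linear algebraic groups $G/L$ with unipotent radical $U$ and $G/U$ totally isotropic, by the argument in \cite[Proposition 2.2.2]{Howe}. The push-out to $G/U$ is trivial by the theorem. The lifts of a trivialization form a $U$-torsor on an affine scheme of characteristic zero, and such a torsor is trivial.
\end{remark}

\subsection{An application}
A lattice is a finite projective submodule that spans after inverting the uniformizing element. Taking $G=\GL_n$ gives the following.

\begin{corollary}
For any perfectoid $\mathbb{Q}_p$-algebra $A$, every $\Bp(A)$-lattice in $\Bd(A)^n$ is free. For any perfect $\mathbb{F}_p$-algebra $R$, every $W(R)$-lattice in $W(R)[1/p]^n$ is free.
\end{corollary}

\subsection{Outline}
A torsor over $\Bp(A)$ spreads out to the untilts of $A^\flat$ near $A$, and a $\Bd(A)$-point trivializes it on those untilts. This trivialization has large poles, so it cannot be moved back to $A$ by Hensel's lemma. Its double coset under congruence subgroups can be moved back, as in Kazhdan's theory of close fields \cite{Kaz}. The result is an open subset of the torsor over $A$ whose fibers are polydiscs. We then prove an Oka principle for perfectoid rings, which shows that a torsor containing such a subset is trivial.

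In \S\ref{s.prelim} we collect the results that we quote and study the double cosets. In \S\ref{s.proof} we prove the Oka principle and the two theorems.

Several ideas come from earlier work. Patching torsors on $\mathbb{P}^1$ is the method of \cite{FP,CF}, and rescaling a homotopy parameter goes back to Quillen \cite{Qui}. The passage from a splitting lemma to descent for a singular complex follows \cite{Schl,AHW}. Homotopy invariance over non-archimedean discs is studied in \cite{KST}, and a tilting equivalence for motives is proved in \cite{Vez}. The main new step is Proposition \ref{prop.lift}.

\section{Preliminaries}\label{s.prelim}

\subsection{Perfectoid rings and discs}
For a perfectoid Tate ring $S$ we write $\Spa S=\Spa(S,S^\circ)$. We fix a pseudo-uniformizer $\varpi\in S^\flat$ and write $\varpi^e$ also for $(\varpi^e)^\sharp$, where $e\in\mathbb{Z}[1/p]$. A \emph{point} means a rank one point, normalized by $|\varpi|=1/2$, and neighborhoods of points are taken in the Berkovich spectrum. A \emph{geometric point} is a continuous map to a complete algebraically closed field $C$. Vectors and matrices carry the maximum norm on entries.

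Let $t$ be a finite tuple of variables. For $e>0$ let $B_e$ be the polydisc $|t|\le|\varpi|^{-e}$, and put
\[ S\ang{t}^\dagger=\varinjlim_{e\to0}S\ang{\varpi^et},\qquad \cP(S)=\ker\big(G(S\ang{t}^\dagger)\xrightarrow{t=0}G(S)\big). \]
The rings $S\ang{\varpi^et}$ are sousperfectoid, hence stably uniform and sheafy \cite[\S6.3]{SW}. Torsors over them glue along rational covers, by \cite[Theorem 2.7.7]{KL} and the Tannakian formalism.

If a map $S\to S'$ of perfectoid rings has surjective tilt, then $S^{\flat\circ\circ}\to S'^{\flat\circ\circ}$ is surjective by the open mapping theorem and Frobenius. It follows that $S\to S'$ is surjective.

\subsection{Results on torsors}
We use the following three theorems.

\begin{theorem}[{\cite[5.4.21, 5.8.14]{GR}, \cite[2.1.6, 2.1.22, 2.2.2]{BC}}]\label{thm.approx}
Let $B$ be a ring that is Henselian along a nonzerodivisor $\varpi$, with completion $\widehat B$.
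\begin{enumerate}
\item For $X$ smooth and affine over $B[1/\varpi]$, the set $X(B[1/\varpi])$ is dense in $X(\widehat B[1/\varpi])$.
\item For $G$ reductive over $B[1/\varpi]$, we have $H^1(B[1/\varpi],G)=H^1(\widehat B[1/\varpi],G)$.
\item For $G$ reductive over $B$, we have $H^1(B,G)=H^1(B/\varpi,G)$.
\end{enumerate}
\end{theorem}

Usually $B$ will be a filtered colimit of complete rings $B_i$. We then call $\widehat B[1/\varpi]$ the \emph{completed colimit} of the $B_i[1/\varpi]$. Torsors over it descend to some stage, and points over it are approximated at some stage. For example, the completed residue field at a point is the completed colimit of the rings of its rational neighborhoods.

\begin{theorem}[{\cite[Theorem 4.2]{CF}}]\label{thm.CF}
Let $G$ be a totally isotropic reductive group over a field and let $B$ be an algebra over that field. A $G$-torsor on $\mathbb{P}^1_B$ that is trivial along $\infty$ is trivial on $\mathbb{A}^1_B$.
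\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{Ces}}]\label{thm.Ces}
For such $G$ and $B$, a $G$-torsor over $B[[u]]$ that is trivial over $B((u))$ is trivial.
\end{theorem}

We also use that, for a surjection $B\to B'$ of Banach algebras over a non-archimedean field over which $G$ is defined, all elements of $G(B')$ sufficiently close to $1$ lift to $G(B)$. This follows from the open mapping theorem in an analytic chart at $1$.

\begin{lemma}\label{lem.Horrocks}
Let $G$ be a totally isotropic reductive group over a non-archimedean field $F$, and let $B$ be a Banach $F$-algebra. A $G$-torsor over $B\ang{x^{1/p^\infty}}$ that is trivial over $B\ang{x^{\pm1/p^\infty}}$ is trivial.
\end{lemma}
\begin{proof}
The ring $B$ is a completed colimit of $F$-affinoid algebras $B_i$. By Theorem \ref{thm.approx}, the torsor descends to some $B_i\ang{x^{1/q}}$, with $q$ a power of $p$, in such a way that it is trivial over $B_i\ang{x^{\pm1/q}}$. Glue it to the trivial torsor over $B_i\ang{x^{-1/q}}$. By GAGA \cite{Kop} we obtain a torsor on $\mathbb{P}^1_{B_i}$ that is trivial along $\infty$, and Theorem \ref{thm.CF} applies.
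\end{proof}

\subsection{Balls in a torsor}\label{ss.balls}
Let $\Lambda$ be $L$ or $O$, and let $G/\Lambda$ be reductive of dimension $d$. We fix the following data:
\begin{itemize}
\item a closed embedding $G\subseteq\GL_N$;
\item a finite extension $L'/L$ with integers $O'$, unramified if $\Lambda=O$, and we put $\Lambda'=\Lambda\otimes_OO'$;
\item a split reductive closed subgroup $H\subseteq\GL_{N,O'}$ with a split maximal torus $T$ consisting of diagonal matrices;
\item an element $b\in\GL_N(\Lambda')$ with $bG_{\Lambda'}b^{-1}=H_{\Lambda'}$.
\end{itemize}
If $\Lambda=O$, any embedding works once $O'$ splits $G$. If $\Lambda=L$, choose a Galois splitting field $L'$ and a closed embedding of the split $O'$-model in $\GL_n$, and use $G\subseteq\mathrm{Res}_{L'/L}\GL_n\subseteq\GL_N$. Over $L'$ this representation contains the chosen one as a summand, and a complement has a stable lattice. In both cases $b$ is the change to a basis of weight vectors.

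For every geometric point $C$ over $O'$ we have the Cartan decomposition \cite[7.3.4]{BT}
\[ H(C)=H(\cO_C)\,T(C)\,H(\cO_C). \]
For matrices $g,h$ over $C$ with $N$ columns and $g$ of rank $N$, put
\[ \rho(h,g)=\max_{1\le i\le N}\frac{\|\wedge^ih-\wedge^ig\|}{\|\wedge^ig\|}. \]
The next lemma identifies the $\rho$-balls in $H$ with double cosets of congruence subgroups. Compare the description of stabilizers on Schubert cells in \cite[VI.2.4]{FS} and \cite[\S2.4]{Howe}.

\begin{lemma}\label{lem.cell}
For $\tau\in T(C)$, the set $\{h\in H(C):\rho(h,\tau)<1\}$ is the image of an open immersion of the open unit $d$-polydisc of the form
\[ \psi(v)=u^-(v)\,z(v)\,\tau\,u^+(v), \]
where $u^\pm$ and $z$ have entries in $\cO_C[[v]]$. Moreover $\psi(0)=\tau$ and $\rho(\psi(v),\tau)=\|v\|$.
\end{lemma}
\begin{proof}
Choose $\nu\in X_*(T)$ that takes distinct values on the distinct weights $\chi$ of $T$ in $C^N$ and orders them compatibly with $|\chi(\tau)|$. Order the basis by decreasing $\ang{\chi,\nu}$, so that $|\tau_1|\ge\dots\ge|\tau_N|$.

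Let $\epsilon<1$. We claim that $h\in\GL_N(C)$ satisfies $\rho(h,\tau)\le\epsilon$ if and only if $h=u^-z\tau u^+$, where $u^-,z,u^+$ are lower unipotent, diagonal and upper unipotent, and all three are within $\epsilon$ of $1$. The ``if'' direction is clear. Conversely, the $i$th leading principal minor of $h$ equals $\tau_1\cdots\tau_i$ up to relative error $\epsilon$. So the factorization exists, and $z$ is within $\epsilon$ of $1$. Each off-diagonal entry of $u^\pm$ is an off-diagonal entry of some $\wedge^ih$ divided by the $i$th leading minor. This proves the claim.

Since $\tau$ is scalar on each weight space, we can regroup the factors so that they lie in the subgroups $U^-,Z,U^+$ of $\GL_N$ that are block lower unipotent, block diagonal and block upper unipotent for the weight decomposition. The groups $U_H^\pm=H\cap U^\pm$ are the unipotent radicals of opposite Borel subgroups, and $H\cap Z=T$. We also have $H\cap U^-ZU^+=U_H^-TU_H^+$. Indeed, $H/TU_H^+$ is closed in $\GL_N/ZU^+$, and in both varieties the big cell is the set of points attracted to the base point under the same $\mathbb{G}_m$-action.

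Thus for $h\in H(C)$, the condition $\rho(h,\tau)\le\epsilon$ says that $h=u^-z\tau u^+$ with $u^\pm\in U^\pm_H(\cO_C)$ and $z\in T(\cO_C)$ within $\epsilon$ of $1$. Take for $v$ the root coordinates of $u^\pm$ and the coordinates $z_j-1$ on $T\cong\mathbb{G}_m^{r}$.
\end{proof}

Let $E$ be a $G$-torsor over a $\Lambda$-algebra $B$. A \emph{framing} of $E$ is a realization of the associated rank $N$ projective module as a direct summand of some $B^M$. It immerses $E$ in the space of $M\times N$ matrices, with $G$ acting by right multiplication. Every section of $E$ then has a left inverse.

Suppose now that $B=A$ is perfectoid. There is an affinoid \'etale cover $\Spa\widetilde A\to\Spa A$ with a section $a\in E(\widetilde A)$ and a $\Lambda$-algebra map $\Lambda'\to\widetilde A$; see the proof of \cite[Proposition 2.1]{CY}. Every geometric point $C$ of $A$ lifts to $\widetilde A$, and then
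\[ E(C)=\alpha H(C)\beta,\qquad \alpha=ab^{-1},\quad\beta=b. \]

Given $g\in E(C)$, choose $y_i\in C$ with $|y_i|=\|\wedge^ig\|$ and put $\Phi(h)=(y_i^{-1}\wedge^ih)_{1\le i\le N}$. Thus $\rho(h,g)=\|\Phi(h)-\Phi(g)\|$. For a set $J$ of $d$ coordinates, let $\Phi_J$ be the corresponding projection of $\Phi$. We say $J$ is \emph{adapted} to $g$ if the $J$th Pl\"ucker coordinate of the $d$-plane $d\Phi(T_gE)$ has maximal absolute value. The projection is then an isometry on that plane.

\begin{lemma}\label{lem.ball}
There is $\delta=|\varpi|^j<1$, depending only on the framed torsor $E/A$, with the following property. For every geometric point $C$, every $g\in E(C)$ and every $J$ adapted to $g$, the map $\Phi_J$ is \'etale at each point of $\{h\in E(C):\rho(h,g)<\delta\}$. It maps this set bijectively onto the open ball of radius $\delta$ about $\Phi_J(g)$ in $C^J$.
\end{lemma}
\begin{proof}
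Let $\kappa\ge1$ bound, at all points of $\widetilde A$, the norms of the exterior powers of $\alpha$, of a left inverse of $\alpha$, and of $\beta^{\pm1}$. Put $c=\kappa^4$ and take $\delta<c^{-3}$.

Multiplying $\alpha$ and $\beta$ by elements of $H(\cO_C)$ preserves these bounds. So by the Cartan decomposition we may assume $g=\alpha\tau\beta$ with $\tau\in T(C)$. Then
\[ c^{-1}\rho(h,\tau)\le\rho(\alpha h\beta,g)\le c\,\rho(h,\tau). \]
By Lemma \ref{lem.cell}, each point of our set is $\alpha\psi(v)\beta$ for a unique $v$, and $\|v\|<c\delta$.

The power series $\Psi(v)=\Phi(\alpha\psi(v)\beta)$ has coefficients of norm at most $c$, and $\|\Psi(v)-\Psi(0)\|\ge c^{-1}\|v\|$. Hence its linear part $\ell$ satisfies $\|\ell v\|\ge c^{-1}\|v\|$. For $\|v\|,\|w\|<c\delta$ we get
\[ \|\Psi(v)-\Psi(w)-\ell(v-w)\|\le c^2\delta\|v-w\|\le c^3\delta\,\|\ell(v-w)\|. \]
Since $c^3\delta<1$, our set corresponds to $\{v:\|\ell v\|<\delta\}$. For the norm $\|\ell v\|$, the map $\Psi_J$ differs from the bijective linear isometry $\ell_J$ by a contraction. The contraction principle gives the bijection, and the same estimate shows that the derivative is invertible.
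\end{proof}

\section{Proof of the main results}\label{s.proof}

We prove the Oka principle in \S\S\ref{ss.lift}--\ref{ss.approxtriv}, Theorem \ref{thm.dR} in \S\ref{ss.dR}, and Theorem \ref{thm.Witt} in \S\ref{ss.Witt}. In \S\S\ref{ss.lift}--\ref{ss.oka}, the field $F$ is $L$ or $k((\varpi))$, and $G$ is a totally isotropic reductive group over $F$. This covers both cases of Theorem \ref{thm.dR}, since a perfectoid $k$-algebra is an algebra over $k((\varpi))$.

\subsection{Lifting null-homotopic maps}\label{ss.lift}
Let $S$ be a perfectoid $F$-algebra, let $\DD=\Spa S\ang{x^{1/p^\infty}}$, and let $P\in S^{\flat\circ}[x]$ be monic of positive degree. Let $Y\subseteq\DD$ be the Zariski closed perfectoid subspace whose tilt is $\{P=0\}$. Then $\cO(\DD)\to\cO(Y)$ is surjective, and $\cO(Y)$ is the completed colimit of the rings of the tubes $\{|P|\le|\varpi|^n\}$; see \cite[\S II.2]{Sch15}.

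\begin{lemma}\label{lem.monic}
Let $\cE$ be a $G$-torsor over $S\ang{t}^\dagger$ with a section $s_0$ along $t=0$. Call a section \emph{pointed} if it restricts to $s_0$. Every pointed section $\sigma$ over $\cO(Y)\ang{t}^\dagger$ extends to a pointed section over $\cO(\DD)\ang{t}^\dagger$.
\end{lemma}
\begin{proof}
Suppose that $\cE$ and $\sigma$ are defined on $B_e$. By Theorem \ref{thm.approx}, $\sigma$ is approximated by a section on $\Omega\times B_e$, for some tube $\Omega=\{|P|\le|\varpi|^n\}$ with $n\ge1$. The error is close to $1$, so it lifts to $G(\cO(\DD)\ang{\varpi^et})$. Thus $\sigma$ extends to $\Omega\times B_e$. After multiplying by an element of $G(\cO(\Omega))$, the extension is pointed.

Choose a power $q$ of $p$ with $n/q<e$, and put
\[ h=\big((P/\varpi^n)^{1/q}\big)^\sharp. \]
This function vanishes on $Y$, and $|h|\le|\varpi|^{-n/q}$ on $\DD$. Let $\DD'\supseteq\DD$ be a larger perfectoid disc. It is covered by $\Omega=\{|h|\le1\}$ and $\Omega'=\{|h|\ge1\}$. Define a torsor $\mathcal V$ on $\DD'\times B_e$ as follows. It is trivial on $\Omega\times B_e$, it is the pullback of $\cE$ along $t\mapsto t/h$ on $\Omega'\times B_e$, and the two are glued by $\sigma(x,t/h)$.

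By Theorem \ref{thm.approx}, $\cE$ is trivial on a small polydisc about $t=0$. Since $P$ is monic, $|h|$ is arbitrarily large on the boundary circle of $\DD'$ when $\DD'$ is large. For such $\DD'$, the torsor $\mathcal V$ is trivial on that circle, so it is trivial by Lemma \ref{lem.Horrocks}.

A section of $\mathcal V$ consists of a map $g_+:\Omega\times B_e\to G$ and a section $g_-$ of the pullback on $\Omega'\times B_e$, such that
\[ g_-(x,t)=\sigma(x,t/h)\,g_+(x,t)\quad\text{where }|h|=1. \]
Multiplying by an element of $G(\cO(\DD'))$, we may assume $g_+(x,0)=1$ and $g_-(x,0)=s_0$.

Now substitute $th$ for $t$, which is allowed on $\DD\times B_{e-n/q}$. The sections $\sigma(x,t)g_+(x,th)$ over $\Omega$ and $g_-(x,th)$ over $\Omega'\cap\DD$ glue to a pointed section of $\cE$. On $Y$ we have $h=0$, so this section restricts to $\sigma$.
\end{proof}

\begin{proposition}\label{prop.lift}
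Let $K/F$ be a perfectoid field, and let $S\to S'$ be a map of perfectoid $K$-algebras with surjective tilt. Then $\cP(S)\to\cP(S')$ is surjective.
\end{proposition}
\begin{proof}
For a closed analytic subset $Z$ of the rigid unit polydisc $\mathbb B^n$ over $K^\flat$, let $S_Z$ be the untilt over $K$ of the completed perfection of $\cO(Z)$. Write $\cP(Z)=\cP(S_Z)$. We first show that $\cP(\mathbb B^n)\to\cP(Z)$ is surjective. We use induction on $r=\dim Z$, the empty case being trivial.

By Noether normalization \cite[6.1.2, 6.3.5]{BGR}, we can choose coordinates on $\mathbb B^n$ and monic polynomials $P_j\in K^\flat\ang{x_1,\dots,x_r}^\circ[x_j]$, for $r<j\le n$, that vanish on $Z$. Their common zero locus $Z'$ is finite and flat over $\mathbb B^r$, hence of pure dimension $r$. Let $Z''$ be the union of the irreducible components of $Z'$ that are not contained in $Z$. Then $Z'=Z\cup Z''$ and $\dim(Z\cap Z'')<r$.

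Let $\gamma\in\cP(Z)$. By induction, its restriction to $Z\cap Z''$ extends to $\mathbb B^n$. Dividing by that extension, we may assume $\gamma=1$ on $Z\cap Z''$. The perfection of $Z\sqcup Z''\to Z'$ is a $v$-cover and $\cO$ is a $v$-sheaf \cite[Theorem 8.7]{Sch17}, so
\[ S_{Z'}=S_Z\times_{S_{Z\cap Z''}}S_{Z''}, \]
compatibly with supremum norms. Thus $\gamma$ extends by $1$ to an element of $\cP(Z')$.

Finally, remove the equations $P_j$ one at a time. The locus $\{P_{j+1}=\dots=P_n=0\}$ is a relative disc with coordinate $x_j$, and $\{P_j=\dots=P_n=0\}$ is cut out in it by a monic polynomial. So Lemma \ref{lem.monic}, applied to the trivial torsor, extends $\gamma$ at each step. This completes the induction.

For the general case, let $\Sigma$ run over the finite subsets of $S^{\flat\circ}$. Let $Z_\Sigma\subseteq\mathbb B^\Sigma$ be defined by the kernel of $K^\flat\ang{x_\Sigma}\to S^\flat\to S'^\flat$. We claim that $S'$ is the completed colimit of the $S_{Z_\Sigma}$. This can be checked on tilts. Every element of $S'^{\flat\circ\circ}$ is the image of a coordinate. Moreover, if a function on $Z_\Sigma$ maps into $\varpi^e S'^{\flat\circ\circ}$, then after enlarging $\Sigma$ it equals $\varpi^e$ times a coordinate. The same then holds for $p$-power roots. So the map from the colimit of the rings of power-bounded elements is an almost isomorphism modulo $\varpi$, which proves the claim.

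Let $\gamma\in\cP(S')$ be defined on $B_e$. By Theorem \ref{thm.approx} it is approximated on $B_e$ by some $\gamma_0\in\cP(Z_\Sigma)$. This $\gamma_0$ extends to $\mathbb B^\Sigma$, so its image lifts to $\cP(S)$. The error $\gamma\gamma_0^{-1}$ is close to $1$, so it lifts to $G(S\ang{\varpi^et})$. Dividing that lift by its value at $t=0$ puts it in $\cP(S)$.
\end{proof}

\subsection{The Oka principle}\label{ss.oka}
Let $A$ be a perfectoid $F$-algebra. By a \emph{Laurent cover} of $\Spa A$ we mean the cover by $U_1=\{|f|\le1\}$ and $U_2=\{|f|\ge1\}$ for some $f\in A^\flat$. We write $U_{12}=U_1\cap U_2$.

\begin{proposition}\label{prop.split}
Every $\gamma\in\cP(\cO(U_{12}))$ is a product $\gamma_1\gamma_2$ with $\gamma_i\in G(\cO(U_i)\ang{t}^\dagger)$.
\end{proposition}
\begin{proof}
Suppose first that $A$ is an algebra over a perfectoid field $K/F$. This is automatic in characteristic $p$. The map $A\ang{x^{\pm1/p^\infty}}\to\cO(U_{12})$ given by $x\mapsto f^\sharp$ has surjective tilt. By Proposition \ref{prop.lift}, $\gamma$ lifts to an element $\widetilde\gamma$ on the circle $|x|=1$.

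Choose $l>0$ with $|f|\le|\varpi|^{-l}$. Use $\widetilde\gamma$ to glue the trivial torsors on $\{|x|\le1\}$ and on $\{1\le|x|\le|\varpi|^{-l}\}$. The result is trivial on the outer circle, hence trivial by Lemma \ref{lem.Horrocks}. So $\widetilde\gamma$ is a product of an element on the disc and an element on the annulus. Substituting $x=f^\sharp$ gives the factorization of $\gamma$.

Now let $F=L$. Let $\cE$ be the torsor over $A\ang{t}^\dagger$ glued from $\gamma$, with its canonical section along $t=0$. We must show that $\cE$ is trivial. Let $L_i$ be the layers of the cyclotomic $\mathbb{Z}_p$-extension of $L$. The completed colimit of the perfectoid rings $A_i=A\otimes_LL_i$ is an algebra over a perfectoid field. By the first case and Theorem \ref{thm.approx}, $\cE$ is trivial over some $A_i\ang{t}^\dagger$.

If $i>0$, then $A_i^\flat$ is a $\mathbb{Z}/p$-torsor over $A_{i-1}^\flat$. By Artin--Schreier theory it has the form $A_{i-1}^\flat[x]/(P)$ with $P$ monic. After rescaling $x$, the coefficients of $P$ are power-bounded. Lemma \ref{lem.monic} extends a pointed section over $A_i$ to the disc over $A_{i-1}$. Setting $x=0$ trivializes $\cE$ over $A_{i-1}\ang{t}^\dagger$. We conclude by descending induction on $i$.
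\end{proof}

For a rational subset $U\subseteq\Spa A$, define the simplicial ring
\[ \cO(U)[\Delta^n]^\dagger=\cO(U)\ang{t_0,\dots,t_n}^\dagger/(t_0+\dots+t_n-1)\cong\cO(U)\ang{t_1,\dots,t_n}^\dagger. \]
For a $G$-torsor $E$ over $A$, put $X(U)=E(\cO(U)[\Delta^\bullet]^\dagger)$ and $\Gamma(U)=G(\cO(U)[\Delta^\bullet]^\dagger)$. Each $X(U)$ is either empty or a principal homogeneous space under the simplicial group $\Gamma(U)$. In particular it is a Kan complex.

\begin{proposition}\label{prop.oka}
Let $\mathcal C\subseteq X$ be a subpresheaf of simplicial sets. Suppose that $\Spa A$ has an open cover such that $\mathcal C(U)$ is contractible for every rational $U$ contained in a member of the cover. Then $E$ is trivial.
\end{proposition}
\begin{proof}
We first show that, for a Laurent cover $U=U_1\cup U_2$ of a rational subset,
\begin{equation}\label{eq.MV} X(U)\simeq X(U_1)\times^h_{X(U_{12})}X(U_2). \end{equation}
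Define $\mu:X(U_1)\times X(U_2)\to\Gamma(U_{12})$ by $s_2=s_1\mu(s_1,s_2)$. The fiber of $\mu$ over $1$ is $X(U)$. Its homotopy fiber is the right side of \eqref{eq.MV}, because the analogous map $X(U_{12})^2\to\Gamma(U_{12})$ is a Kan fibration whose fiber is the diagonal.

Let $\Gamma^0$ be the identity component of $\Gamma(U_{12})$, and let $g(t)$ be a simplex of $\Gamma^0$. Choose an edge $\gamma(t')$ from $1$ to $g(0)$. Then $\gamma(t')g(0)^{-1}g(t)$ lies in $\cP(\cO(U_{12}))$ for the variables $(t',t)$. Applying Proposition \ref{prop.split} and setting $t'=1$ shows that $\Gamma^0\subseteq\Gamma(U_1)\Gamma(U_2)$.

If the image of $\mu$ misses $\Gamma^0$, both sides of \eqref{eq.MV} are empty. Otherwise, by the inclusion just proved, some vertex maps to $1$. Using this vertex as a base point identifies $\mu$ with the orbit map $(g_1,g_2)\mapsto g_1^{-1}g_2$. An orbit map of a simplicial group is a Kan fibration onto its image, and here the image contains $\Gamma^0$. This proves \eqref{eq.MV}.

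Let $\mathcal S$ be the poset of rational subsets contained in a member of the cover, and let $\mathcal S_U$ consist of those contained in $U$. Call $U$ \emph{good} if $X(U)\to\holim_{\mathcal S_U}X$ is an equivalence. Members of $\mathcal S$ are good.

Suppose that $U_1$, $U_2$ and $U_{12}$ are good. For $U'$ any one of these, the functor $V\mapsto V\cap U'$ is right adjoint to the inclusion $\mathcal S_{U'}\subseteq\mathcal S_U$. Hence $\holim_{V\in\mathcal S_U}X(V\cap U')\simeq X(U')$. Applying \eqref{eq.MV} to $U$ and to each $V\in\mathcal S_U$ shows that $U$ is good.

Every cover of $\Spa A^\flat$ is refined by an iterated Laurent cover \cite[Proposition 2.4.20]{KL}. By induction on the number of iterations, $\Spa A$ is good. The contractible space $\holim_{\mathcal S}\mathcal C$ therefore maps to a space equivalent to $X(\Spa A)$. So $E(A)\ne\emptyset$.
\end{proof}

\subsection{Approximate trivializations}\label{ss.approxtriv}
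Let $A$ and $G$ be as in Theorem \ref{thm.dR}. Let $E$ be a framed $G$-torsor over $A$, and let $\delta=|\varpi|^j$ be as in Lemma \ref{lem.ball}. In the next statement $\delta$ does not depend on the size of the matrices $z_i^\lambda$, which is essential for the application.

\begin{proposition}\label{prop.approxtriv}
Let $\{U_\lambda\}$ be a rational cover of $\Spa A$. For $1\le i\le N$, let $z_i^\lambda$ be a nowhere vanishing $\binom Mi\times\binom Ni$ matrix over $\cO(U_\lambda)$. Suppose that:
\begin{enumerate}
\item $\|z_i^\lambda-z_i^{\lambda'}\|<\delta\|z_i^\lambda\|$ at all points of $U_\lambda\cap U_{\lambda'}$;
\item over each point of $U_\lambda$ there is a geometric point $C$ for which the set
\[ \Omega(C)=\{h\in E(C):\|\wedge^ih-z_i^\lambda\|<\delta\|z_i^\lambda\|\text{ for all }i\} \]
is non-empty.
\end{enumerate}
Then $E$ is trivial.
\end{proposition}
\begin{proof}
By (1), $\Omega(C)$ does not depend on $\lambda$. It is the $\rho$-ball of radius $\delta$ about any of its points. Let $\mathcal C(U)\subseteq X(U)$ consist of the simplices that land in $\Omega$ at every point of $U\times\{|t|\le1\}$. We check the hypothesis of Proposition \ref{prop.oka}.

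We first construct local sections of $\Omega$. Let $x$ be a point with completed residue field $K_x$, and let $g\in\Omega(C)$ lie over it. Define $\Phi$ using entries $y_i\in K_x$ of the $z_i^\lambda(x)$ of maximal absolute value, and choose $J$ adapted to $g$. By Lemma \ref{lem.ball}, there is a unique $h\in\Omega(C)$ such that $\Phi_J(h)$ is the $J$-component of $(z_i^\lambda(x)/y_i)_i$.

Since $\Phi_J$ is \'etale at $h$, the point $h$ is separable algebraic over $K_x$. Its conjugates satisfy the same conditions, so $h$ is $K_x$-rational. By Theorem \ref{thm.approx}, it is approximated by a section $\sigma$ of $E$ over a rational neighborhood of $x$. After shrinking the neighborhood, $\sigma$ lands in $\Omega$.

We can now refine the cover so that each member carries:
\begin{itemize}
\item a section $\sigma$ landing in $\Omega$;
\item entries $y_i$ of the $\wedge^i\sigma$ that have maximal absolute value at every point, which we use to define $\Phi$;
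\item a set $J$ that is adapted to $\sigma$ at every point.
\end{itemize}
This is possible because the loci where a given entry or a given Pl\"ucker coordinate is maximal are open in the adic space.

Let $U$ be a rational subset of such a member. Let $I_n\subseteq\cO(U)[\Delta^n]^\dagger$ consist of the functions of absolute value $<1$ at every point of $U\times\{|t|\le1\}$. We claim that
\[ \mathcal C_n(U)\longrightarrow I_n^d,\qquad g\longmapsto\varpi^{-j}\big(\Phi_J(g)-\Phi_J(\sigma)\big) \]
is bijective. It is injective by Lemma \ref{lem.ball} and uniformity.

Let $w\in I_n^d$. For small $e>0$, it is defined on $U\times B_e$ and has norm $<1$ there. At each geometric point of $U\times B_e$, the equation $\Phi_J(g)=\Phi_J(\sigma)+\varpi^jw$ has a unique solution in $\Omega$. As above, this solution is rational over the completed residue field. The scheme of solutions is \'etale there, so Theorem \ref{thm.approx} gives a solution in $\Omega$ over a rational neighborhood. These local solutions agree on overlaps by uniqueness and stable uniformity, and so they glue. This proves the claim.

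The bijection is simplicial, and $I_\bullet$ is a module over the simplicial ring $\mathbb{Z}[\Delta^\bullet]$. That ring has $\pi_0=0$, so $I_\bullet$ is contractible. Hence $\mathcal C(U)$ is contractible.
\end{proof}

\subsection{The $\Bp$-affine Grassmannian}\label{ss.dR}

\begin{proof}[Proof of Theorem \ref{thm.dR}]
Put $\Lambda=L$ in case (a) and $\Lambda=O$ in case (b). Let $\mathbb A=W_O(A^{\flat\circ})$ and $\mathbb B=\mathbb A[1/[\varpi]]$, and let $\xi$ generate the kernel of $\theta:\mathbb A\to A^\circ$. Then $\Bp(A)$ is the $\xi$-adic completion of $\mathbb B$.

For $n\ge1$ the element $\xi+[\varpi]^n$ is again primitive of degree one. So it defines another untilt $A_n$ of $A^\flat$, with $A_n^\circ=\mathbb A/(\xi+[\varpi]^n)$; see \cite[Theorem 6.2.11]{SW} and \cite[\S II.1]{FS}. We have $A^\circ/\varpi^n=A_n^\circ/\varpi^n$.

Let a $G$-torsor over $\Bp(A)$ with a $\Bd(A)$-point be given. By smoothness, it suffices to trivialize its reduction to $A$.

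\emph{Step 1: spreading out.}
The Henselization $\mathbb B^h$ of $\mathbb B$ along $\xi$ is a $\Lambda$-algebra with completion $\Bp(A)$. By Theorem \ref{thm.approx}(3) the torsor descends to $\mathbb B^h$, and by Theorem \ref{thm.approx}(1) it has a point over $\mathbb B^h[1/\xi]$. Both descend to an \'etale $\mathbb B$-algebra $\mathbb B'$ that is a $\Lambda$-algebra and satisfies $\mathbb B'/\xi=A$.

Let $D_m^+$ be the $[\varpi]$-adic completion of $\mathbb A[\xi/[\varpi]^m]\subseteq\mathbb B$, and let $D_m=D_m^+[1/[\varpi]]$. The union of these subrings of $\mathbb B$ is $\mathbb A+\xi\mathbb B$, whose $[\varpi]$-adic completion is $A^\circ$. So $A$ is the completed colimit of the $D_m$. By Theorem \ref{thm.approx}(1), there is a $\mathbb B$-algebra map $\mathbb B'\to D_m$ for some $m$. Its composite with $D_m\to A$ kills $\xi$, so it is the given map $\mathbb B'\to A$.

We obtain a torsor $E$ over $D_m$ with a point over $D_m[1/\xi]$, and we must trivialize $E_A$. Choose a framing of $E$, and let $\delta$ be the constant of Lemma \ref{lem.ball} for $E_A$.

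Choose $\widetilde A$ as in \S\ref{ss.balls}, and form the rings $\widetilde D_m$ from $\widetilde A$ in the same way. The scheme $E\times_\Lambda\Spec\Lambda'$ is smooth and affine, and it has an $\widetilde A$-point. After increasing $m$, we therefore have $a\in E(\widetilde D_m)$ and a map $\Lambda'\to\widetilde D_m$. After increasing $m$ again, this map sends $O'$ into $\widetilde D_m^+$, because the image of $O'$ in $\widetilde A$ is power-bounded. We now fix $m$, together with the matrices $\alpha=ab^{-1}$ and $\beta=b$ over $\widetilde D_m$.

For $n>m$ there is a map $\theta_n:D_m^+\to A_n^\circ$ that agrees with $\theta$ modulo $\varpi^{n-m}$, and likewise for $\widetilde D_m^+$. The element $\theta_n(\xi)=-\varpi^n$ is invertible in $A_n$. So we get a section $s\in E(A_n)$.

\emph{Step 2: moving $s$ at a geometric point.}
A geometric point $C^\flat$ of $\widetilde A^\flat$ has two untilts $C$ and $C_n$, with $\cO_C/\varpi^n=\cO_{C_n}/\varpi^n$. Write $\sharp$ and $\sharp_n$ for the two untilting maps.

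Let $|\varpi|^n\le\epsilon<1$. We call non-zero matrices $Q$ over $C$ and $Q_n$ over $C_n$ \emph{$\epsilon$-congruent} if, for some $y\in C^\flat$, we have $\|Q\|=\|Q_n\|=|y|$ and the matrices $Q/y^\sharp$ and $Q_n/y^{\sharp_n}$ agree modulo elements of absolute value at most $\epsilon$. The choice of $y$ does not matter. This notion has two evident properties.
\begin{enumerate}
\item[(i)] Two matrices that are $\epsilon$-congruent to the same $Q_n$ differ by at most $\epsilon\|Q_n\|$.
\item[(ii)] Suppose that two products have $\epsilon$-congruent factors, and that the norm of the product over $C_n$ is at least $c^{-1}$ times the product of the norms of its factors. If $c\epsilon<1$, then the products are $c\epsilon$-congruent.
\end{enumerate}

Put $\eta=|\varpi|^{n-m}$. We claim that there is a constant $c\ge1$, independent of $n$ and of the geometric point, with the following property. For large $n$, there is $s'\in E(C)$ such that $\wedge^is'$ is $c\eta$-congruent to $\wedge^is$ for all $i$.

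Use the Cartan decomposition over $C_n$ to write
\[ s=\theta_n(\alpha)\,\omega_1\tau\omega_2\,\theta_n(\beta),\qquad\omega_1,\omega_2\in H(\cO_{C_n}),\quad\tau\in T(C_n). \]
The $O'$-algebra structures on $\cO_C$ and $\cO_{C_n}$ agree modulo $\varpi^{n-m}$. Since $H$ is smooth, there are $\omega_1',\omega_2'\in H(\cO_C)$ that agree with $\omega_1,\omega_2$ modulo $\varpi^{n-m}$. Using $T\cong\mathbb{G}_m^r$, write $\tau=y^{\sharp_n}$ coordinatewise, and put $\tau'=y^\sharp$. Set
\[ s'=\theta(\alpha)\,\omega_1'\tau'\omega_2'\,\theta(\beta)\in E(C). \]

The exterior powers of the $\omega$'s and of $\tau$ are $\eta$-congruent to their primed counterparts. The entries of $\alpha$, of a left inverse of $\alpha$, and of $\beta^{\pm1}$ lie in $[\varpi]^{-l}\widetilde D_m^+$ for a fixed $l$. This has two consequences. First, the two specializations of $\wedge^i\alpha$, and of $\wedge^i\beta$, are congruent up to a fixed multiple of $\eta$. Second, $\|\wedge^is\|$ is at least a fixed multiple of the product of the norms of the five factors. The claim now follows from (ii).

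\emph{Step 3: conclusion.}
Fix $n$ so large that $\epsilon=\max(c\eta,4|\varpi|^n)<\delta$. Identify the points and rational subsets of $A$, $A^\flat$ and $A_n$. Each point has a rational neighborhood $U$ on which
\[ |\varpi|^{j_i+2}<\|\wedge^is\|<|\varpi|^{j_i}\qquad(1\le i\le N) \]
for some integers $j_i$. Lift $\varpi^{-j_i}\wedge^is$ along $\theta_n$ to a matrix $w_i$ over $W_O(\cO^{\flat}(U)^\circ)$, and put $z_i=\varpi^{j_i}\theta(w_i)$. Then $z_i$ is $4|\varpi|^n$-congruent to $\wedge^is$ at every geometric point of $U$.

Finitely many such $U$ cover $\Spa A$. By (i), the resulting matrices satisfy condition (1) of Proposition \ref{prop.approxtriv}. By (i) and Step 2, they also satisfy condition (2), since $s'\in\Omega(C)$. Hence $E_A$ is trivial.
\end{proof}

\subsection{The Witt vector affine Grassmannian}\label{ss.Witt}

\begin{proof}[Proof of Theorem \ref{thm.Witt}]
Let $\cE$ be a $G$-torsor over $W_O(R)$ with a $W_O(R)[1/\pi]$-point, and let $E$ be its reduction to $R$. Let $A$ be the completed colimit of the rings $R((u^{1/q}))$, where $q$ runs over the powers of $p$. It is a complete perfect Tate ring, so it is a perfectoid $k$-algebra, and $\Bp(A)=W_O(A)$.

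By Theorem \ref{thm.dR}(b), $E$ is trivial over $A$. By Theorem \ref{thm.approx}, it is trivial over some $R((u^{1/q}))$. Since $G_k$ is quasi-split, Theorem \ref{thm.Ces} shows that $E$ is trivial over $R[[u^{1/q}]]$, and hence over $R$. A section of $E$ lifts to $\cE$ by smoothness.
\end{proof}

\end{document}
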